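# Limits of the Braess Paradox in Noncooperative Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the users of a quantum network choose paths selfishly, discarding entanglement can raise the fidelity they all obtain. Simulations have indicated that this effect requires mixed initial states and strengthens with network size. Here, we prove that Bell states alone suffice, and that they attain the largest gain possible in any network. For one Alice–Bob pair, this gain is 3/16 when one edge is removed, and it tends to 3/4 as more edges are removed. We also prove that the growth with size does not persist. In sparse random networks of $N$ nodes, the gain from removing any $o(\log N)$ edges vanishes as $N\to\infty$. If the Bell edges percolate, the effect returns at order $\log N$ removals.

*Introduction* – Quantum networks deliver entanglement to distant users by combining short entangled links through swapping and purification [1,2]. When many users share these links without a coordinator, the fidelity available to each depends on the paths chosen by the others. Such competition can produce Braess's paradox [3], in which a network performs better after losing a link.

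Banerjee and Bej found a quantum instance of the paradox on four nodes [4]. Shao, Wyss, Towsley, and Motter [5] then formulated a routing game on general networks of Bell and Werner states and studied it numerically. In their main example, removing one edge raises the equilibrium fidelity from 0.868 to 0.904. They concluded that the effect disappears when all initial states are pure, and they found that it grows with size in random networks of up to 32 nodes. How large the effect can be, and whether it survives in large networks, were left undetermined.

In this letter, we answer both questions for the model of Ref. [5] with one Alice–Bob pair. We show that: (i) the paradox occurs in networks prepared entirely in Bell states; (ii) for every number of removed edges, such networks attain the exact supremum of the fidelity gain over all networks; and (iii) in sparse Erdős–Rényi (ER) networks the gain vanishes asymptotically unless the number of removals is at least of order $\log N$, and this order is sharp when the Bell edges percolate.

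These results build on the theory of classical selfish routing. Lin, Roughgarden, Tardos, and Walkover proved that removing $q$ edges lowers the equilibrium latency by at most a factor $q+1$ [6]. The upper bound in (ii) is their inequality applied to logarithms of Werner parameters. The classical extremal networks [6,7] use latency functions tailored to each edge, whereas ours use identical Bell edges. For random affine latencies, the paradox is known to be typical in random graphs and expanders of growing degree when arbitrarily many edges may be removed [8,9]. Result (iii) concerns bounded mean degree and identifies how many removals are needed.

*Network setup and operations* – The network is a simple undirected graph $G$. Each edge holds $M$ Bell states or $M$ Werner states with parameter $p_0>1/3$. A Werner parameter $p$ corresponds to fidelity $F=(1+3p)/4$. There are $\nu M$ user pairs between nodes $A$ and $B$, where $\nu$ is the smaller of the two degrees in $G$. Each user pair selects a simple path. We work in the limit $M\to\infty$.

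An edge used by $yM$ pairs has load $y$ and supplies the Werner parameter $g_e(y)$ prescribed in Ref. [5]. A Bell edge has $g_1(y)=1$ for $y\le1$. For $y>1$, dilution gives

$$g_1(y)=\frac{1+4\sqrt{\lambda(1-\lambda)}}{3},\qquad -\lambda\log_2\lambda-(1-\lambda)\log_2(1-\lambda)=\frac1y. \tag{1}$$

A Werner edge has $g_2(y)=p_0/y$ for $y\ge1$ and undergoes recurrent BBPSSW purification [10] for $y<1$.

Swapping multiplies Werner parameters, so users minimize the sum of the costs $c_e=-\ln g_e$ along their paths. These costs are continuous and nondecreasing, and they obey

$$0\le c_e(y)\le C_0\,y^{\gamma}, \tag{2}$$

where $C_0,\gamma>0$ depend only on the lowest initial fidelity [Supplemental Material (SM), Sec. S1]. The Bell cost $c_1$ is zero on $[0,1]$ and then increases strictly toward $\ln3$.

At a Wardrop equilibrium (WE), all used paths have the same cost $L$ and no path is cheaper. A WE exists and $L$ is unique [11]. Every user then receives $p=e^{-L}$. We write $H$ for the network left after a removal, with the demand $\nu$ unchanged, and define the gain

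$$\Delta F=F_H-F_G=\tfrac34\left(e^{-L_H}-e^{-L_G}\right).$$

If $A$ and $B$ are disconnected in $H$, we set $\Delta F=0$.

*Pure-state network example* – Consider two lanes, $j=0,1$. In lane $j$, two disjoint two-edge paths join $A$ to a node $v_j$, one edge joins $v_j$ to a node $w_j$, and two disjoint two-edge paths join $w_j$ to $B$. One further edge $(w_0,v_1)$ links the lanes. The network has 14 nodes and $\nu=4$, and all 19 edges hold Bell states. We need three values of Eq. (1):

| $y$ | 5/4 | 3/2 | 2 |
|---|---|---|---|
| $\lambda$ | 0.2430 | 0.1740 | 0.1100 |
| $g_1(y)$ | 0.9052 | 0.8388 | 0.7506 |

Without the linking edge, the users split evenly. Only the edges $(v_j,w_j)$ are overloaded, so $L_H=c_1(2)$ and $F_H>0.812$.

With the linking edge, choose $\delta\in(0,1/2)$ such that $2c_1(1+\delta/2)=c_1(2-\delta)$. Such a $\delta$ exists by continuity, because the left side is smaller at $\delta=0$ and larger at $\delta=1/2$, where $g_1(5/4)^2<g_1(3/2)$. Assign the following flows, divided evenly among parallel paths:

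| Route | Flow | Cost |
|---|---|---|
| $A\,v_0\,w_0\,B$ | $2-\delta$ | $c_1(2-\delta)+2c_1(1+\delta/2)$ |
| $A\,v_1\,w_1\,B$ | $2-\delta$ | $c_1(2-\delta)+2c_1(1+\delta/2)$ |
| $A\,v_1\,w_0\,B$ | $2\delta$ | $4c_1(1+\delta/2)$ |
| $A\,v_0\,w_0\,v_1\,w_1\,B$ | $0$ | $2c_1(2-\delta)$ |

These are all the routes, and their costs coincide, so this is a WE. Thus $L_G=2c_1(2-\delta)>2c_1(3/2)$ and $F_G<0.778$. Discarding the Bell states on one edge raises every user's fidelity by more than 0.03, although the network contains no mixed initial state.

A bottleneck is essential here. If an all-Bell network has $\nu$ edge-disjoint Alice–Bob paths, then $F_G=1$ and no removal can help. This may explain why the effect was not seen in the all-Bell samples of Ref. [5].

*Equilibrium potentials* – Fix a WE. Let $f(u,v)=-f(v,u)$ be the net flow from $u$ to $v$, and let $\pi(v)$ be the least cost of reaching $v$ from $A$. Outside the component of $A$, set $\pi=0$. Then $\pi(A)=0$, $\pi(B)=L$, and every edge $e=(u,v)$ satisfies

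$$\pi(v)-\pi(u)=\operatorname{sgn}f(u,v)\;c_e\big(|f(u,v)|\big). \tag{3}$$

Indeed, used paths are shortest paths, which gives Eq. (3) for an edge used in one direction. An edge used in both directions has zero cost, and so does an unused edge, since $c_e(0)=0$. In these two cases both sides vanish. The right side of Eq. (3) is nondecreasing in $f(u,v)$.

Any node in the component of $A$ is joined by unused edges to a used path. It therefore lies on a walk from $A$ to $B$ along which $\pi$ never decreases. Consequently $0\le\pi\le L$, and for $0\le t<L$ the component splits into two *connected* sets,

$$U_t=\{\pi\le t\}\ni A,\qquad V_t=\{\pi>t\}\ni B. \tag{4}$$

*Largest possible gain* – The example is the first member of an extremal family.

**Theorem 1.** *In any network, removing $q\ge1$ edges gives $p_G\ge p_H^{\,q+1}$, and hence*

$$\Delta F\le\frac34\,\frac{q}{(q+1)^{1+1/q}}. \tag{5}$$

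*For every $q\ge 1$ and $p\in(0,1)$, there are all-Bell networks in which a removal of $q$ edges gives $(p_G,p_H)$ arbitrarily close to $(p^{q+1},p)$. In particular, Eq. (5) is the exact supremum, with or without mixed states.*

*Proof.* We first derive the inequality of Ref. [6] for our undirected setting. Let $\phi=\pi_G-\pi_H$ and $0\le t<L_G-L_H$. The set $X=\{\phi\le t\}$ contains $A$ but not $B$. On each edge of $H$ from $u\in X$ to $v\notin X$, Eq. (3) forces $f_G(u,v)>f_H(u,v)$, and at least one such edge exists.

Both net flows out of $X$ equal $\nu$, so some removed edge from $u\in X$ to $v\notin X$ has $f_G(u,v)<0$. For that edge $\pi_G(v)\le\pi_G(u)$, and therefore

$$\phi(v)-\phi(u)\le\pi_H(u)-\pi_H(v)\le L_H.$$

Thus $[0,L_G-L_H)$ is covered by at most $q$ intervals $[\phi(u),\phi(v))$, each of length at most $L_H$. This gives $L_G\le(q+1)L_H$. Maximizing $p-p^{q+1}$ gives Eq. (5).

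For the converse, we adapt the ladder layout of Ref. [7]. Take lanes $j=0,\dots,q$ and integers $a>b\ge1$ and $n,\ell\ge2$. Lane $j$ consists of:

- $a$ disjoint *feeders*, each a path of $\ell$ edges, from $A$ to $v_j$;
- a *core* of $b$ disjoint paths of $n$ edges from $v_j$ to $w_j$;
- $a$ more feeders from $w_j$ to $B$.

Add the $q$ links $(w_{j-1},v_j)$. All edges hold Bell states, and $\nu=(q+1)a$. When the links are removed, even splitting is a WE with load 1 on the feeders. Hence $L_H=\kappa:=n\,c_1(a/b)$, and these values are dense in $(0,\infty)$.

Now keep the links and let $\ell\to\infty$. Since $L_G\le(q+1)\kappa$, the net flow on each feeder is at most $1+\epsilon_\ell$, where $\ell\,c_1(1+\epsilon_\ell)=(q+1)\kappa$ and so $\epsilon_\ell\to0$. The $\nu$ feeders at either end carry total flow $\nu$, so each carries $1+o(1)$.

Flow conservation at $v_0,w_0,v_1,\dots$ in turn shows that each core carries $a+o(1)$ and each link carries $o(1)$. By Eq. (3), the potential is then constant across each link. Some path in each core carries at least $a/b-o(1)$, so the potential rises by at least $\kappa-o(1)$ across each core. Therefore

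$$L_G\ge\pi_G(w_q)-\pi_G(v_0)\ge(q+1)\kappa-o(1).\qquad\blacksquare$$

For one edge the supremum is $3/16$, approached by a change from $F=7/16$ to $F=5/8$. A single removal can also turn a separable output ($p_G\le1/3$) into an entangled one with fidelity close to $(1+\sqrt3)/4$. As $q$ grows, the fidelity can rise from nearly $1/4$ to nearly 1.

The effect is not caused by the conversion of diluted states into Werner states. If the pure states are swapped directly, their mean concurrence multiplies along a path [12], and the mean fidelity is $(1+e^{-L})/2$ with edge cost $-\ln[2\sqrt{\lambda(1-\lambda)}]$. This cost is also continuous, zero up to load 1, and strictly increasing afterward. The same proof then gives Eq. (5) with $1/2$ in place of $3/4$.

*General networks* – We now turn to ER networks with $N$ nodes and fixed mean degree $k>1$. The edges may be drawn independently with probability $k/(N-1)$, or their number may be fixed at $\lfloor Nk/2\rfloor$ as in Ref. [5]. Alice and Bob are two prescribed nodes.

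**Theorem 2.** *Fix $k>1$ and $F_{\min}>1/2$. There are constants $\alpha,\gamma,C>0$ such that, with probability tending to 1, the following hold for every assignment of Bell states and Werner states of fidelity at least $F_{\min}$ to the edges.*

*(a) Every removal of at most $\alpha\ln N$ edges gives $\Delta F\le C(\nu/\ln N)^\gamma$.*

*(b) Every removal, of any size, gives $\Delta F\le 3/16+C(\nu/\ln N)^\gamma$.*

*Suppose further that the edges are drawn independently, and that each is independently a Bell edge with probability $\beta>1/k$. Then:*

*(c) For every $\varepsilon>0$ there is a constant $\alpha'$ such that, with probability bounded away from zero as $N\to\infty$, some removal of at most $\alpha'\ln N$ edges gives $\Delta F\ge3/16-\varepsilon$.*

The proof is in SM, Secs. S2–S5. The demand $\nu$ is bounded in probability and $\Delta F\le3/4$. Part (a) therefore implies that the gain from the best removal of one, two, or three edges, averaged over Alice–Bob pairs and network realizations, tends to zero. These are the removals whose simulated gain grows with $N$ in Ref. [5]. The proof bounds $L_G-L_H$ itself, so the vanishing is not a side effect of low fidelity over long distances. Part (c) covers $k=3$ with $\beta=1/2$, and it covers all-Bell networks for every $k>1$.

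The mechanism is as follows. Away from the end nodes, users spread over many edges, and lightly loaded edges cost almost nothing. The potential is then nearly constant in the bulk. The network behaves as two trees joined at their leaves through a single node, which is a series-parallel structure and hence immune to the paradox [13]. Analogous pictures arise for linear resistors [14] and in the bulk of denser random traffic networks [8]. To restore the paradox, one must cut long paths free from the bulk, which takes order $\log N$ removals.

*Conclusion* – Selfish routing can make entanglement harmful even when every initial state is maximally entangled, and no choice of mixed states yields a larger worst-case gain. In sparse random networks, by contrast, the gain from a few removals is a finite-size effect. This is consistent with the simulations of Ref. [5], since neighborhoods in networks of at most 32 nodes contain many short loops, but we do not determine the size at which the trend reverses. Our results take $M\to\infty$ before $N\to\infty$ and concern a single Alice–Bob pair. Finite $M$, several concurrent pairs, and large lattices remain open.

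## Supplemental Material

### S1. Edge costs

One BBPSSW round succeeds with probability $(1+p_j^2)/2$ and maps the Werner parameter $p_j$ to $p_{j+1}$, where

$$1-p_{j+1}=\frac{3+p_j}{3+3p_j^2}\,(1-p_j).$$

The prefactor decreases on $[1/3,1]$ and equals 1 at $p_j=1/3$. Let $\theta<1$ be its value at the lowest initial Werner parameter. Then $p_j$ increases with $j$ and $1-p_j\le\theta^j$.

After $j$ complete rounds, the surviving fraction is $y_j=\prod_{i<j}(1+p_i^2)/4\ge4^{-j}$. For $y_{j+1}\le y\le y_j$, the output mixes levels $j$ and $j+1$, and the weight of the better level grows continuously as $y$ decreases. Hence $g_2$ is continuous and nonincreasing, with $g_2(y)\ge p_j$ for $y\le y_j$ and $g_2(0)=1$.

Set $\gamma=\log_4(1/\theta)$. For $0<y\le1$, the choice $j=\lfloor\log_4(1/y)\rfloor$ gives $1-g_2(y)\le y^\gamma/\theta$. Since $g_2>1/3$ in this range, $c_2(y)\le3y^\gamma/\theta$. For $y\ge1$, we have $c_2(y)=\ln(y/p_0)\le(\ln3+1/\gamma)y^\gamma$. Finally, $c_1(y)\le(\ln 3)\,y^\gamma$. This proves Eq. (2).

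### S2. Geometry of ER networks

Let $R=\lfloor\ln N/(4\ln k)\rfloor$. An edge *touches* a node set if at least one of its ends lies in the set. It is a *boundary* edge if exactly one does. The next lemma is a rooted version of standard expansion estimates (cf. Ref. [15]).

**Lemma 1.** *There are constants $h,D>0$ such that the following hold with probability tending to 1.*

*(T) The distance from $A$ to $B$ exceeds $2R$, and the balls of radius $R$ around them induce trees.*

*(E) Every connected set $U$ that contains $A$ or $B$ and has $|U|\ge R$ is touched by at most $D|U|$ edges. If $U$ contains at most half of its component, it has at least $h|U|$ boundary edges.*

*Proof.* In both ensembles, any $j$ specified pairs are all edges with probability at most $[k/(N-1)]^j$. If (T) fails, there is either an $A$–$B$ path of at most $2R$ edges, or a path of at most $2R$ edges from an end node together with an edge from its last node back to an earlier one. The expected number of these structures is $O(Rk^{2R}/N)=o(1)$.

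For (E), Cayley's formula bounds the expected number of $s$-node subtrees containing $A$ by

$$\binom{N-1}{s-1}s^{s-2}\Big(\frac{k}{N-1}\Big)^{s-1}\le(ek)^s.$$

Condition on one such tree being present, and let $U$ be its node set. The number $Y$ of edges in any specified set of other pairs is binomial or hypergeometric. In either case $\mathbb E\,e^{zY}\le\exp[(e^z-1)\,\mathbb EY]$ for all real $z$ [16].

The non-tree edges touching $U$ have mean number at most $ks$. Taking $z=1$, the probability that more than $Ds$ edges touch $U$ is at most $\exp[(e-1)ks-(D-1)s]$. For large $D$, its product with $(ek)^s$ is at most $e^{-s}$, which sums to $o(1)$ over $s\ge R$.

For $s\le\delta N$, the boundary edges have mean number at least $k's$, where $k'=(1-\delta)(k-2\delta)$. For $z>0$, the probability of at most $hs$ boundary edges is therefore at most $\exp[zhs-(1-e^{-z})k's]$. Since $k>1+\ln k$, we can choose $\delta$ small, $z$ large, and then $h$ small so that

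$$(1-e^{-z})k'-zh>1+\ln k.$$

The union bound over trees and over $R\le s\le\delta N$ is again $o(1)$. The same estimates apply to $B$.

For $s>\delta N$ we use two known facts, each holding with probability tending to 1. First, the giant component has $(\rho+o(1))N$ nodes for a constant $\rho>0$, and all other components have $o(N)$ nodes [17]. Second, the giant is stable [18]: for every $\xi>0$ there is $\eta>0$ such that, after any addition or deletion of at most $\eta N$ edges, the largest component has between $(\rho-\xi)N$ and $(\rho+\xi)N$ nodes. Stability holds in both ensembles, because they can be coupled to differ in $o(N)$ edges.

Take $\delta<\rho$ and $\xi=\delta/2$. A connected set $U$ with $|U|>\delta N$ lies in the giant. If it contains at most half of the giant, deleting its boundary leaves no component larger than $(\rho-\delta+o(1))N$. Its boundary therefore has more than $\eta N\ge\eta|U|$ edges. Decreasing $h$ to at most $\eta$ completes the proof. ∎

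### S3. Flatness of the bulk potential

From now on, assume (T) and (E), and suppose that $A$ and $B$ are connected in $H$. Call a node *far* if its distance in $G$ from each end node is at least $R$. Let $t_H^-$ and $t_H^+$ be the minimum and maximum of $\pi_H$ over the far nodes in the $H$-component of $A$, and put $\omega_H=t_H^+-t_H^-$. Such nodes exist by (T). Define $t_G^\pm$ and $\omega_G$ in the same way for the intact network.

The following level-set argument is a nonlinear counterpart of isoperimetric bounds on electrical resistance [19].

**Lemma 2.** *If at most $hR/2$ edges are removed, then $\omega_H\le C_1(\nu/R)^\gamma$ for a constant $C_1$. In particular, this bound holds for $\omega_G$.*

*Proof.* Let $t\in[t_H^-,t_H^+)$. Each of the connected sets $U_t$ and $V_t$ in Eq. (4) contains an end node and a far node, so each has more than $R$ nodes. Apply (E) to the smaller set and subtract the removed edges. This shows that at least $(h/2)\min(|U_t|,|V_t|)$ edges of $H$ *cross level $t$*, meaning that they join $U_t$ to $V_t$.

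Fix $s=2^jR$ with integer $j\ge0$. Let $I$ be the set of levels $t\in[t_H^-,t_H^+)$ with $s\le|U_t|<2s$ and $|U_t|\le|V_t|$, and suppose that its length $|I|$ is positive. Let $\Delta_e$ be the length of the set of levels in $I$ crossed by edge $e$.

The sets $U_t$ are nested, so (E) shows that at most $2Ds$ edges have $\Delta_e>0$. By Eq. (3), every edge crossing a level carries net flow from $U_t$ to $V_t$, and these flows sum to $\nu$. Integrating over $I$ and using Eq. (2), we obtain

$$\sum_e\Delta_e\ge\frac{hs|I|}{2},\qquad \sum_e|f_e|\,\Delta_e=\nu|I|,\qquad \Delta_e\le C_0|f_e|^\gamma.$$

Put $\tau=h|I|/(8D)$. Edges with $\Delta_e<\tau$ contribute at most $hs|I|/4$ to the first sum. The remaining edges contribute at least $hs|I|/4$, and each has $|f_e|\ge(\tau/C_0)^{1/\gamma}$. The second relation then gives $\nu\ge(\tau/C_0)^{1/\gamma}hs/4$, that is,

$$|I|\le\frac{8DC_0}{h}\Big(\frac{4\nu}{hs}\Big)^{\gamma}.$$

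The same bound holds with $U_t$ and $V_t$ interchanged. These sets of levels cover $[t_H^-,t_H^+)$, and summing the geometric series over $j$ proves the lemma. ∎

### S4. Proof of Theorem 2(a) and 2(b)

**Lemma 3.** *For a removal of any size, $L_G\le L_H+\omega_H+\omega_G$.*

*Proof.* We first show that $t_G^-\le t_H^+$. Root the ball of radius $R$ at $A$, and count flows as positive when directed outward. Regard $\nu$ as the inflow to $A$, and set $f_H=0$ on removed edges. Call a node $u$ of the ball *dominant* if $\pi_H(u)\ge\pi_G(u)$ and its inflows from its parent satisfy $f_H>0$ and $f_H\ge f_G$. The root is dominant.

Let $u$ be a dominant node of greatest depth. If its depth is $R$, then $u$ is far and the claim follows. Suppose its depth is smaller.

Assume that all child edges of $u$ have $f_G\ge0$. Then some child edge has both $f_H>0$ and $f_H\ge f_G$. Otherwise $f_H\le f_G$ on all of them, strictly on one with $f_H>0$, which contradicts flow conservation at $u$. This edge carries flow in $H$, so it was not removed. By Eq. (3), the child is dominant, contrary to the choice of $u$.

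Hence some child edge of $u$ has $f_G<0$. By conservation, we can follow edges with $f_G<0$ outward to a node $v'$ of depth $R$. Similarly, we can follow edges with $f_H>0$ from $u$ outward to a node $v''$ of depth $R$. Both nodes are far, and Eq. (3) gives

$$t_G^-\le\pi_G(v')\le\pi_G(u)\le\pi_H(u)\le\pi_H(v'')\le t_H^+.$$

Reversing the flows and replacing $\pi$ by $L-\pi$ preserves Eq. (3). The same argument at $B$ therefore gives $L_G-t_G^+\le L_H-t_H^-$. Adding the two inequalities proves the lemma. ∎

For (a), choose $\alpha$ such that $\alpha\ln N\le hR/2$ for large $N$. Lemmas 2 and 3 give $L_G-L_H\le2C_1(\nu/R)^\gamma$. Because $e^{-L}$ is decreasing and 1-Lipschitz on $L\ge0$, it follows that $\Delta F\le\frac32C_1(\nu/R)^\gamma$.

For (b), use $\omega_H\le L_H$ in Lemma 3 to get $L_G\le2L_H+\omega_G$. Then $p_G\ge p_H^2-\omega_G$, and

$$\Delta F\le\tfrac34\big(p_H-p_H^2+\omega_G\big)\le\tfrac3{16}+\tfrac34C_1(\nu/R)^\gamma.\qquad\blacksquare$$

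### S5. Proof of Theorem 2(c)

Since $g_1$ is continuous and takes the value $1/2$, we can choose integers $a>b\ge1$ and a number $0<\eta<1$ such that

$$\tfrac34\Big[g_1(a/b)-g_1\big((1-\eta)a/b\big)^2\Big]\ge\tfrac3{16}-\tfrac\varepsilon2. \tag{6}$$

Choose $\ell\ge2$ with $\ell\,c_1(1+\eta)\ge c_1(a/b)$.

*Local pattern.* Consider an all-Bell tree whose root has the following branches:

- $a$ feeders of $\ell$ edges, each ending at a node with $b$ children;
- $b$ single *bottleneck* edges, each ending at a node with $a$ children;
- $a-b$ pendant leaves.

Call the $2ab$ children in the first two items *ports*. We require that $A$ and $B$ be the roots of disjoint copies of this tree, with no further edges at any non-port node. Then $\nu=2a$.

Fixed-radius neighborhoods in the network converge to independent Poisson branching trees, so this event has probability tending to a positive constant. It is determined by the pairs incident to non-port nodes. Conditional on the two copies, all other pairs remain independent.

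*Long connections.* We connect every feeder at $A$ to every bottleneck at $B$, and every bottleneck at $A$ to every feeder at $B$, using each port once. These $2ab$ connections will be disjoint Bell paths of length $O(\ln N)$.

Explore the Bell subgraph breadth first from each port in turn, avoiding the two trees and all nodes already discovered. Stop an exploration once its newest generation has $\lceil N^{2/3}\rceil$ nodes, and abandon it after $\alpha''\ln N$ generations. Only $o(N)$ nodes are discovered in total.

Since $\beta k>1$, each exploration dominates a fixed supercritical branching process with bounded offspring. Such a process grows exponentially with positive probability. For a large constant $\alpha''$, all $4ab$ explorations therefore succeed with probability bounded away from zero.

The pairs between two final generations have not been examined. They include a Bell edge with probability $1-\exp[-\Omega(N^{1/3})]$, which yields the required paths. By Lemma 1, the pattern and its connections coexist with (T) and (E) with probability bounded away from zero.

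*Equilibrium after removal.* Let $U$ be the node set of the two trees and their connections. Remove every other edge touching $U$. The set $U$ is connected, contains $A$ and $B$, and has between $R$ and $O(\ln N)$ nodes. By (E), only $O(\ln N)$ edges are removed.

Send flow $1/b$ along each connection. The bottlenecks then have load $a/b$, and all other edges have load at most 1. Every simple $A$–$B$ path in $H$ contains exactly one bottleneck, because paths starting in a feeder can end only in a bottleneck, and conversely. The flow is thus a WE, and $L_H=c_1(a/b)$.

*Equilibrium before removal.* In $G$, the flow $2a$ leaves $A$ through the feeders and bottlenecks. Either some feeder carries at least $1+\eta$, or some bottleneck carries at least $(1-\eta)a/b$. In both cases the end of that branch has potential at least $\kappa'=c_1((1-\eta)a/b)$.

From that node, a walk of nondecreasing potential leads to $B$. Once $R>\ell$, this walk passes through a far node, so $t_G^+\ge\kappa'$. By symmetry, $L_G-t_G^-\ge\kappa'$. Adding these inequalities and applying Lemma 2 gives

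$$L_G\ge2\kappa'-\omega_G=2\kappa'-o(1).$$

Together with Eq. (6), this yields $\Delta F\ge3/16-\varepsilon$ for large $N$. ∎

## References

[1] S. Wehner, D. Elkouss, and R. Hanson, Science **362**, eaam9288 (2018).

[2] K. Azuma *et al.*, Rev. Mod. Phys. **95**, 045006 (2023).

[3] D. Braess, Unternehmensforschung **12**, 258 (1968).

[4] A. Banerjee and P. Bej, *Braess paradox in a quantum network*, arXiv:2110.01877 (2021).

[5] Y. Shao, J. L. Wyss, D. Towsley, and A. E. Motter, *Noncooperative quantum networks*, arXiv:2512.15884 (2025).

[6] H. Lin, T. Roughgarden, É. Tardos, and A. Walkover, SIAM J. Discrete Math. **25**, 1667 (2011).

[7] T. Roughgarden, J. Comput. Syst. Sci. **72**, 922 (2006).

[8] G. Valiant and T. Roughgarden, Random Struct. Algorithms **37**, 495 (2010).

[9] F. Chung, S. J. Young, and W. Zhao, Random Struct. Algorithms **41**, 451 (2012).

[10] C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, Phys. Rev. Lett. **76**, 722 (1996).

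[11] M. Beckmann, C. B. McGuire, and C. B. Winsten, *Studies in the Economics of Transportation* (Yale University Press, 1956).

[12] G. Gour and B. C. Sanders, Phys. Rev. Lett. **93**, 260501 (2004).

[13] I. Milchtaich, Games Econ. Behav. **57**, 321 (2006).

[14] G. Grimmett and H. Kesten, J. London Math. Soc. (2) **30**, 171 (1984).

[15] N. Fountoulakis and B. A. Reed, Random Struct. Algorithms **33**, 68 (2008).

[16] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[17] P. Erdős and A. Rényi, Publ. Math. Inst. Hung. Acad. Sci. **5**, 17 (1960).

[18] B. Bollobás, S. Janson, and O. Riordan, Random Struct. Algorithms **31**, 3 (2007), Theorem 3.9; see also M. J. Luczak and C. McDiarmid, *ibid.* **18**, 31 (2001).

[19] I. Benjamini and G. Kozma, Combinatorica **25**, 645 (2005).
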